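# Upward stability transfer without locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin, Kueker and VanDieren proved that an $\aleph_0$-tame, $\aleph_0$-stable abstract elementary class with amalgamation is stable in every cardinal, provided that it is $\omega$-local. We remove the locality hypothesis. More generally, for $\aleph_0$-tame classes we prove the optimal upward transfer from an arbitrary stability cardinal, and we determine the eventual stability spectrum in ZFC. For arbitrary tame classes with amalgamation whose Löwenheim–Skolem number is below every measurable cardinal, we show that stability in one $\kappa<\kappa^{\aleph_0}$, at or above the tameness cardinal, implies stability in all sufficiently large cardinals.

## 1. Introduction

Throughout, $K$ is an abstract elementary class (AEC) with amalgamation. Types are Galois types, and stability cardinals are at least $\mathrm{LS}(K)$. The class is *$\chi$-tame* if distinct types over a model have distinct restrictions to some subset of size at most $\chi$. For $\chi\ge\mathrm{LS}(K)$ this is the usual definition. We also allow smaller infinite $\chi$, so every $(<\aleph_0)$-tame class is $\aleph_0$-tame.

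### Previous results

Suppose that $K$ is $\kappa$-tame and stable in $\kappa$.

* Grossberg and VanDieren [GV06] proved stability in every $\lambda=\lambda^\kappa$ (see [Bal, 12.10]).
* Baldwin, Kueker and VanDieren [BKV] proved stability in $\kappa^{+n}$ for $n<\omega$, using only weak tameness. For $\kappa=\aleph_0$ they proved stability everywhere, assuming tameness and $\omega$-locality. Lieberman [Li] obtained a partial transfer from $\kappa<\kappa^{\aleph_0}$.
* Vasey [V16] transferred stability through limit cardinals, assuming local character of splitting along universal chains.
* Vasey [V18] proved, under the singular cardinal hypothesis, that $K$ is stable in a sufficiently large $\lambda$ exactly when $\operatorname{cf}\lambda$ belongs to a certain class $\underline\chi(K)$ of regular cardinals. He asked whether the spectrum can be characterized in ZFC [V18, Question 1.1]. He also left open whether $\underline\chi(K)$ can have gaps.

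Sharper results have required further locality or continuity assumptions; see [V18, Le, MVY, ShV]. In particular, Boney [Bo, §6] proved the superstability dichotomy for $(<\aleph_0)$-tame classes, with a weaker conclusion for larger tameness cardinals.

### New results

Let $\theta(\kappa)$ be the least cardinal $\theta$ with $\kappa^\theta>\kappa$. It is regular, it is at most $\kappa$, and $\kappa^{<\theta(\kappa)}=\kappa$.

**Theorem 1.1.** *If $K$ is $\aleph_0$-tame and stable in $\kappa$, then $K$ is stable in every $\lambda\ge\kappa$ with $\lambda^{<\theta(\kappa)}=\lambda$. In particular, if $K$ is $\aleph_0$-tame and $\aleph_0$-stable, then it is stable in every infinite cardinal.*

This is optimal for every $\kappa$. Take the disjoint union, over infinite cardinals $\gamma<\theta(\kappa)$, of the first-order theories of ${}^\gamma\omega$ with the relations "agree below $\alpha$", for $\alpha<\gamma$. This theory is stable in $\lambda\ge\kappa$ exactly when $\lambda^{<\theta(\kappa)}=\lambda$.

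The theorem answers Vasey's question on the eventual spectrum for $\aleph_0$-tame classes.

**Corollary 1.2.** *If $K$ is $\aleph_0$-tame and stable in some cardinal, then there are a regular $\theta_K$ and a cardinal $\lambda_K$ such that, for all $\lambda\ge\lambda_K$,*
$$K\text{ is stable in }\lambda\iff\lambda^{<\theta_K}=\lambda .$$

*Proof.* Let $\theta_K$ be the least value of $\theta(\kappa)$ at a stability cardinal, and let $\lambda_K$ be a stability cardinal attaining it. Minimality gives $\Rightarrow$, and Theorem 1.1 gives $\Leftarrow$. ∎

For arbitrary tameness cardinals we prove the following.

**Theorem 1.3.** *Let $K$ be $\chi$-tame and stable in $\kappa\ge\chi$.*

1. *If $\kappa^\chi=\kappa$, then $K$ is stable in every $\lambda\ge\kappa$ with $\lambda^{<\theta(\kappa)}=\lambda$.*
2. *If $\kappa^{\aleph_0}>\kappa$, then $K$ is stable in $\kappa^{+\alpha}$ for every $\alpha<\omega_1$.*
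3. *If $\kappa^{\aleph_0}>\kappa$ and there is no measurable cardinal $\le\mathrm{LS}(K)$, then $K$ is stable in all sufficiently large cardinals.*

Part (3) extends Shelah's superstability dichotomy to tame classes with $\mathrm{LS}(K)$ below every measurable cardinal. Such a class is either stable on a tail of cardinals, or unstable in every $\lambda\ge\mathrm{LS}(K)+\chi$ with $\lambda^{\aleph_0}>\lambda$.

The key step, Theorem 3.2, needs no tameness. It derives local character of splitting from stability in a single cardinal. The transfer theorems use tameness, and we do not claim them for weakly tame classes. For uncountable tameness cardinals, the full ZFC spectrum remains open.

## 2. Preliminaries

Amalgamation divides $K$ into a set of AECs with joint embedding, and it suffices to treat each separately. We therefore work in a monster model $\mathfrak C$. If there is a maximal model, it serves as $\mathfrak C$. The type of $a$ over a set $P$ is its orbit under $\operatorname{Aut}(\mathfrak C/P)$. We write $\le$ for strong submodel and $S(M)$ for the set of types over $M$. A *$\mu$-model* is a model of size $\mu$.

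**Standing assumptions.** $K$ is stable in $\kappa$, and $\chi\le\kappa$ is infinite. Put $\theta=\theta(\kappa)$, and let $\sigma$ be least with $2^\sigma>\kappa$. Then $\theta\le\sigma\le\kappa$ and $2^{<\sigma}\le\kappa$. Tameness is assumed only where stated.

A $\mu$-model $N$ is *universal over* a $\mu$-model $M\le N$ if every $\mu$-model extending $M$ embeds into $N$ over $M$. A *universal chain* is an increasing chain $(M_i)$ of models of one size with each $M_{i+1}$ universal over $M_i$. It need not be continuous.

**Fact 2.1** ([Sh09, II §1], [ShVi, 1.3.6]). *Let $\mu\ge\mathrm{LS}(K)$.*

*(a) If $(N_\alpha)_{\alpha\le\mu}$ is a continuous chain of $\mu$-models and each $N_{\alpha+1}$ realizes all types over $N_\alpha$, then $N_\mu$ is universal over $N_0$. Hence universal extensions exist in every stability cardinal.*

*(b) Given two universal chains of $\mu$-models of the same limit length $\delta\le\mu$, back-and-forth gives an isomorphism between their unions under which each chain is cofinal in the other.*

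*(c) If $N$ is $\mu^+$-saturated and $M\le N$, then every extension of $M$ of size at most $\mu$ embeds into $N$ over $M$.*

For $M\le N$, a type $p\in S(N)$ *splits over* $M$ if there are $f\in\operatorname{Aut}(\mathfrak C/M)$ and a set $P$ of size at most $\chi$ such that
$$P\cup fP\subseteq N\quad\text{and}\quad f(p|P)\ne p|fP .$$
We call $P\cup fP$ a *witness*. Splitting persists when $M$ is decreased or $p$ is extended. For $\chi=\kappa$, nonsplitting in this sense implies Shelah's non-$\kappa$-splitting.

The next two lemmas are the arguments of [Sh99, 3.3] and [GV06, 6.2].

**Lemma 2.2.** *(a) There is no increasing chain $(N_i)_{i<\sigma}$ of $\kappa$-models with a type $q$ over its union such that $q|N_{i+1}$ splits over $N_i$ for all $i$.*

*(b) Every type over a model $N$ of size at least $\kappa$ does not split over some $\kappa$-model $M\le N$.*

*Proof.* (a) Suppose otherwise. Shrinking the limit terms, we may assume that the chain is continuous. Let $N_\sigma$ be its union, and let $f_i,P_i$ witness splitting at $i$.

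Define strong embeddings $g_s:N_{\ell(s)}\to\mathfrak C$ for $s\in{}^{\le\sigma}2$, starting with the identity and taking unions at limits. If $\ell(s)=i<\sigma$, extend $g_s$ to an automorphism $g$, and put
$$g_{s^\frown0}=g|N_{i+1},\qquad g_{s^\frown1}=gf_i|N_{i+1}.$$
The two images of $q|N_{i+1}$ differ on $gf_iP_i$. Since $2^{<\sigma}\le\kappa$, all the ranges lie in one $\kappa$-model. The types $g_\eta(q)$, for $\eta\in{}^\sigma2$, extend to $2^\sigma>\kappa$ distinct types over it, a contradiction.

(b) Otherwise, adding witnesses successively produces a chain as in (a). ∎

**Lemma 2.3.** *Suppose that $K$ is $\chi$-tame, $M\le M'\le N$, $|M|\ge\kappa$, and $M'$ is universal over $M$. Two types over $N$ that do not split over $M$ and agree on $M'$ are equal.*

*Proof.* Let $p,q$ be such types, and let $P\subseteq N$ have size at most $\chi$. Choose $f\in\operatorname{Aut}(\mathfrak C/M)$ with $fP\subseteq M'$. Then $f(p|P)=p|fP=q|fP=f(q|P)$. Apply tameness. ∎

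## 3. Local character from stability

Without locality, a type over the union of an $\omega$-chain might split over every member of the chain, although none of its restrictions to members splits over the first one. The usual binary tree does not detect this. We instead use a tree of nested intervals of models. The whole union along any branch then lies inside a bounded stage of each branch to its right.

**Lemma 3.1.** *Let $N$ be a $\kappa$-model. For each $s\in{}^{<\theta}\kappa$ of successor length, let $A_s\le B_s\le N$ be $\kappa$-models. Suppose that*
$$B_{r^\frown\alpha}\le A_t\quad\text{whenever }\alpha<\beta\text{ and }r^\frown\beta\subseteq t.\tag{$*$}$$
*For $q\in S(N)$, call $s$ **$q$-active** if $q|B_s$ splits over $A_s$. Call $\eta\in{}^\theta\kappa$ $q$-active if all its initial segments of successor length are $q$-active. Then some $\eta$ is not $q$-active for any $q$.*

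*Proof.* Since $|S(N)|\le\kappa<\kappa^\theta$, it suffices to show that a fixed $q$ has at most $\kappa$ active branches.

For an active branch $\eta$, let $L_\eta$ be the set of active nodes $(\eta|i)^\frown\alpha$ with $i<\theta$ and $\alpha<\eta(i)$. Well-order $L_\eta$ lexicographically by $(i,\alpha)$. If $s$ precedes $t$ in $L_\eta$, then $B_s\le A_t$ by $(*)$, so $q|A_t$ splits over $A_s$. By Lemma 2.2(a), $L_\eta$ has order type less than $\sigma$.

List the levels $i$ of the members of $L_\eta$, in order and with repetitions. This gives a code in ${}^{<\sigma}\theta$. The code determines $\eta$ recursively. Indeed, given $\eta|i$, it specifies the order type of the set of active successors of $\eta|i$ to the left of $\eta|(i+1)$. Since $\eta|(i+1)$ is itself active, this determines it.

If $\theta<\sigma$, there are at most $2^{<\sigma}\le\kappa$ codes. If $\theta=\sigma$, there are at most $\kappa^{<\theta}=\kappa$ codes. ∎

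**Theorem 3.2.** *Let $(M_i)_{i<\theta}$ be a universal chain of $\kappa$-models, and let $p\in S(\bigcup_iM_i)$.*

*(a) If $\theta=\omega$, that is, if $\kappa^{\aleph_0}>\kappa$, then $p$ does not split over some $M_i$.*

*(b) In every case, there is $i$ such that $p|M_{i+1}$ does not split over $M_i$.*

*Proof.* (a) Suppose that $p$ splits over every $M_i$. We construct $\kappa$-models $A_s,B_s$, for $s\in{}^{<\omega}\kappa$, with $B_s$ universal over $A_s$. Start with any such pair, and put $N=B_\emptyset$.

Given $A_s,B_s$, take a universal chain $(C_\alpha)_{\alpha<\kappa}$ with $C_0=A_s$. Its union has size $\kappa$, so we may move it into $B_s$ over $A_s$. Put
$$A_{s^\frown\alpha}=C_{\alpha+1},\qquad B_{s^\frown\alpha}=C_{\alpha+2}.$$
Along each branch the $A$'s increase and the $B$'s decrease. Condition $(*)$ holds because $\alpha+2\le\beta+1$ when $\alpha<\beta$.

Fix any $\eta\in{}^\omega\kappa$. The chain $(A_{\eta|n})_{n<\omega}$ is universal, and its union $A_\eta$ is contained in every $B_{\eta|n}$. By Fact 2.1(b), there is a copy $p_\eta\in S(A_\eta)$ of $p$ that splits over every $A_{\eta|n}$. If $q\in S(N)$ extends $p_\eta$, then $\eta$ is $q$-active. Since $\eta$ was arbitrary, this contradicts Lemma 3.1.

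(b) Suppose not. Pass to every second term and shrink the limit terms. We may then assume that the chain is continuous and that there are $M_i'\le M_{i+1}$, universal over $M_i$, such that $p|M_{i+1}$ splits over $M_i'$. Let $M_\theta$ be the union.

Construct strong embeddings $g_s:M_{\ell(s)}\to\mathfrak C$, for $s\in{}^{\le\theta}\kappa$, starting with the identity and taking unions at limits. For $\ell(s)=i<\theta$, choose extensions $g_{s^\frown\beta}$ of $g_s$, by recursion on $\beta<\kappa$, so that
$$g_{s^\frown\alpha}M_{i+1}\le g_{s^\frown\beta}M_i'\qquad(\alpha<\beta).$$
To do this, extend $g_s$ to an automorphism $g$, and let $C$ be a $\kappa$-model containing $gM_i$ and the earlier ranges. By universality there is $f\in\operatorname{Aut}(\mathfrak C/gM_i)$ with $fC\le gM_i'$. Take $g_{s^\frown\beta}=f^{-1}g|M_{i+1}$.

For $\ell(t)=i+1$, put $A_t=g_tM_i'$ and $B_t=g_tM_{i+1}$. These models satisfy $(*)$. They lie in one $\kappa$-model $N$, since $\kappa^{<\theta}=\kappa$. Every $\eta\in{}^\theta\kappa$ is active for any extension of $g_\eta(p)$ to $N$. This contradicts Lemma 3.1. ∎

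For $\kappa=\aleph_0$, part (a) says that the "no long splitting chains" clause in the definition of $\aleph_0$-superstability follows from amalgamation and $\aleph_0$-stability.

## 4. Stability transfer

From now on, $K$ is $\chi$-tame. Call a regular $\delta\le\kappa$ *good at $\kappa$* if every type over the union of a universal chain of $\kappa$-models of length $\delta$ does not split over some member of the chain. The next lemma is essentially in [BKV] and [V16, 5.5].

**Lemma 4.1.** *Let $\lambda>\kappa$. Suppose that every cardinal below $\lambda$ is at most some stability cardinal below $\lambda$. If $\delta=\operatorname{cf}\lambda$ is greater than $\kappa$ or is good at $\kappa$, then $K$ is stable in $\lambda$.*

*Proof.* Every $\lambda$-model is contained in an increasing union $M=\bigcup_{i<\delta}M_i$, where each $|M_i|$ is a stability cardinal in $[\kappa,\lambda)$ and $M_{i+1}$ contains a universal extension of $M_i$. By Lemma 2.3, at most $|M_i|$ types over $M$ do not split over $M_i$. It therefore suffices to show that each $p\in S(M)$ does not split over some $M_i$.

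If $\delta>\kappa$, use Lemma 2.2(b). Otherwise, suppose that $p$ splits over every $M_i$. Choose a witness for each $i$, and let $W$ be their union, so $|W|\le\kappa$. Build a universal chain of $\kappa$-models $N_i\le M_i$ with $W\cap M_i\subseteq N_i$. This is possible because every $\kappa$-model can be moved into $M_{i+1}$ over $M_i$. Then $p|\bigcup_iN_i$ splits over every $N_i$, contrary to goodness. ∎

**Proof of Theorem 1.3(1).** Here $\chi<\theta$. Let $\lambda=\lambda^{<\theta}\ge\kappa$, and let $M$ be a $\lambda$-model. By closing off, find a family $\mathcal F$ of at most $\lambda$ many $\kappa$-models, covering $M$, such that:

* any fewer than $\theta$ members are contained in a member;
* every member has a universal extension in $\mathcal F$.

The directed union $N=\bigcup\mathcal F$ is a model extending $M$.

Suppose that $p\in S(N)$ splits over every member of $\mathcal F$. Each witness lies in a member, since $\chi<\theta$. We can therefore build a universal chain $(M_i)_{i<\theta}$ in $\mathcal F$ with $p|M_{i+1}$ splitting over $M_i$ for every $i$. This contradicts Theorem 3.2(b).

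Thus every type over $N$ does not split over some member of $\mathcal F$. Lemma 2.3 gives $|S(M)|\le|S(N)|\le\lambda\cdot\kappa=\lambda$. ∎

**Proof of Theorem 1.3(2).** By Theorem 3.2(a), $\omega$ is good at $\kappa$. Apply Lemma 4.1 by induction on $\alpha<\omega_1$. ∎

**Proof of Theorem 1.1.** Take $\chi=\aleph_0$. If $\kappa^{\aleph_0}=\kappa$, apply Theorem 1.3(1). Otherwise $\omega$ is good at $\kappa$.

In that case every uncountable regular $\delta\le\kappa$ is also good. Indeed, suppose that $p$ splits over every member of a universal chain $(M_i)_{i<\delta}$. Witnesses are countable, so we can choose $i_0<i_1<\cdots$ such that $M_{i_{n+1}}$ contains a witness to splitting over $M_{i_n}$. Then $p|\bigcup_nM_{i_n}$ contradicts the goodness of $\omega$.

Lemma 4.1 now gives stability in every $\lambda\ge\kappa$, by induction. ∎

## 5. From countable cofinality to all cofinalities

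It remains to prove Theorem 1.3(3), whose hypotheses we assume throughout this section. We may assume that there are no maximal models, since otherwise there are no large models at all.

By [GV06], $K$ is stable in $2^\nu$ for all $\nu\ge\kappa$. Theorem 3.2(a) and Lemma 4.1 therefore give:
$$K\text{ is stable in every strong limit }\mu>\kappa\text{ of cofinality }\omega.\tag{1}$$

We shall construct universal chains of all regular lengths at most $\kappa$ whose unions are $\kappa^+$-saturated. The construction uses successive extensions of Ehrenfeucht–Mostowski blueprints, a method going back to [Sh99]; compare [GV17].

### Templates

Let $\tau_0$ be the vocabulary of $K$ together with $\kappa$ new function symbols of each finite arity. Call a structure in a vocabulary containing $\tau_0$ *Skolemized* if its reduct is in $K$ and all its $\tau_0$-substructures are strong submodels. The proof of Shelah's presentation theorem [Bal, Chapter 4] gives two facts.

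* Every model has a Skolemized expansion. It can be chosen to extend a given Skolemized expansion of a strong submodel.
* A structure is Skolemized if and only if all its finitely generated substructures are.

Fix an ordinal $D$. A *$D$-order* is a family $I=(I_i)_{i\in D}$ of disjoint, possibly empty, linear orders, called its sorts. Embeddings preserve the sorts and their orders. For $X\subseteq D$ and a linear order $L$, we regard $X\times L$ as a $D$-order.

A *template* $F$ consists of a vocabulary $\tau_F\supseteq\tau_0$ and, for each $D$-order $I$, a Skolemized $\tau_F$-structure $F(I)$ generated by $I$. We require every embedding $I\to I'$ to extend to an embedding $F(I)\to F(I')$. These extensions are unique and strong.

Write $F\le G$ if $\tau_F\subseteq\tau_G$ and, for each $I$, the $\tau_F$-substructure of $G(I)$ generated by $I$ is $F(I)$, up to isomorphism over $I$. Increasing chains of templates have unions.

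Put $h(\nu)=\beth_{(2^\nu)^+}$.

**Fact 5.1 (Morley's method).** *Let $A$ be Skolemized, with its vocabulary and $D$ of size at most $\nu$. Suppose that $D\times h(\nu)\subseteq A$. There is a template $G$ in the vocabulary of $A$ such that, for every finite $D$-order $w$, some embedding $w\to D\times h(\nu)$ extends to an embedding $G(w)\to A$.*

For one sort this is the usual extraction of indiscernibles [Bal, Appendix A]. For several sorts, add unary functions $\pi_i:(0,\xi)\mapsto(i,\xi)$ and extract indiscernibles from sort $0$. Index them as $(x_t)$ by the ordered sum $\sum_iI_i$, and represent $t\in I_i$ by $\pi_i(x_t)$. Take the substructure that these points generate in the original vocabulary.

We say that $G$ is *extracted* from $A$. If the $\tau_F$-substructure of $A$ generated by $D\times h(\nu)$ is $F(D\times h(\nu))$, then $F\le G$.

### Invariant types

A *global type* $\mathbf p$ is a coherent choice of types $\mathbf p|N\in S(N)$ for all small $N\le\mathfrak C$. It is *invariant over $M$* if $\operatorname{Aut}(\mathfrak C/M)$ fixes it. In that case $\mathbf p|N$ makes sense for every extension $N$ of $M$ in $K$, independently of how $N$ is placed in $\mathfrak C$ over $M$.

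By Lemma 2.3, if $K$ is stable in $\lambda\ge\kappa+|M|$, then at most $\lambda$ global types are invariant over $M$.

**Lemma 5.2.** *For every sufficiently large $\rho$, each type over a $\rho^+$-saturated model $N$ extends to a global type invariant over some $\kappa$-model $M\le N$.*

*Proof.* Consider triples $(M,M',r)$, where $M'$ is universal over the $\kappa$-model $M$ and $r\in S(M')$. An *obstruction* for such a triple is a model $N'\ge M'$ over which every extension of $r$ splits over $M$. There is only a set of triples up to isomorphism. Choose $\rho\ge\kappa$ so that every triple having an obstruction has one of size at most $\rho$.

Let $N$ be $\rho^+$-saturated and let $p\in S(N)$. Choose a $\kappa$-model $M\le N$ over which $p$ does not split, and $M'\le N$ universal over $M$. The triple $(M,M',p|M')$ has no obstruction: one of size at most $\rho$ would embed into $N$ over $M'$, where $p$ supplies a nonsplitting extension.

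Thus $p|M'$ has, over every model extending $M'$, an extension that does not split over $M$. By Lemma 2.3 these extensions are unique, so they form a global type extending $p$. Nonsplitting and tameness make it invariant over $M$. ∎

A sequence $(b_\xi)$ is a *Morley sequence for $\mathbf p$* if there is an increasing chain $(N_\xi)$ such that $\mathbf p$ is invariant over $N_0$ and $b_\xi\in N_{\xi+1}$ realizes $\mathbf p|N_\xi$. Subsequences of Morley sequences are Morley sequences.

Put $h=h(\kappa)$. The following is a version of Shelah's convergence argument [Sh09, V.A].

**Lemma 5.3.** *Let $(b_\xi)_{\xi<h}$ be a Morley sequence for $\mathbf p$.*

*(a) If $|Q|\le\kappa$, then some $b_\xi$ realizes $\mathbf p|Q$.*

*(b) If all the $b_\xi$ have the same type over a model $N$, that type is $\mathbf p|N$.*

*(c) $\mathbf p$ is invariant over every model containing the sequence.*

*Proof.* (a) We may assume that $Q$ is a $\kappa$-model and that the witnessing chain $(N_\xi)$ is continuous. Suppose that no $b_\xi$ realizes $r=\mathbf p|Q$.

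Construct an increasing continuous sequence of strong embeddings $g_\xi:N_\xi\to\mathfrak C$, with $g_0$ the identity. Given $g_\xi$, extend it to an automorphism $f_\xi$. Choose $b'_\xi$ realizing $\mathbf p$ over a model containing $g_\xi N_\xi$ and all $f_\eta Q$ for $\eta\le\xi$. Since $f_\xi$ fixes $\mathbf p$, the elements $f_\xi(b_\xi)$ and $b'_\xi$ have the same type over $g_\xi N_\xi$. So we can choose $g_{\xi+1}\supseteq g_\xi$ sending $b_\xi$ to $b'_\xi$.

For $\eta\le\xi$, the element $b'_\xi$ realizes $\mathbf p|f_\eta Q=f_\eta(r)$. For $\eta>\xi$, it equals $f_\eta(b_\xi)$ and so does not realize $f_\eta(r)$. In particular the $b'_\xi$ are distinct.

Take a Skolemized model containing all the $b'_\xi$ and $f_\xi Q$. Add the unary functions $b'_\xi\mapsto f_\xi(c)$, for $c\in Q$, and extract a one-sorted template $G$ from $(b'_\xi)$. Each $t\in I$ then carries a copy $r_t$ of $r$, with domain inside $G(\{t\})$, and $s\in I$ realizes $r_t$ exactly when $t\le s$.

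Let $I={}^\sigma2$, ordered lexicographically, and let $I_0$ consist of its eventually zero sequences. The elements of $I$ have pairwise distinct types over $G(I_0)$, which has size at most $\kappa$. This contradicts stability.

(b) This follows from (a) and tameness.

(c) Let $f$ fix the sequence pointwise, and let $|P|\le\chi$. Choose $b_\xi$ realizing $\mathbf p|(P\cup fP)$. Then $f(\mathbf p|P)=\operatorname{tp}(b_\xi/fP)=\mathbf p|fP$. Apply tameness. ∎

### Finite supports

For $X\subseteq D$, write $F_X=F(X\times\{0\})$. Identify a function $y:X\to L$ with its graph, a $D$-order contained in $X\times L$. There is a canonical isomorphism $F_X\cong F(y)$. Write $p^y$ for the image of $p\in S(F_X)$ under it.

The next lemma is the only place where the restriction on measurable cardinals is used. Its ultrafilter step is modelled on Łoś's argument for slender groups.

**Lemma 5.4.** *Let $F(X\times L)\le\mathfrak C$ and $b\in\mathfrak C$. For $y:X\to L$, define $c(y)\in S(F_X)$ by requiring that $b$ realize $c(y)^y$. There is a finite $u\subseteq X$ such that $c(y)$ depends only on $y|u$.*

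*Proof.* Let $J$ consist of the sets $Z\subseteq X$ such that $c(y)=c(y')$ whenever $y$ and $y'$ agree outside $Z$. This family is closed under subsets and finite unions. We must show that it contains a cofinite set, so assume $X\notin J$.

*Claim. If $X=Z_0\supseteq Z_1\supseteq\cdots$ has empty intersection, then some $Z_n$ is in $J$.*

Otherwise choose $y_n,y'_n$ agreeing outside $Z_n$, with $c(y_n)\ne c(y'_n)$. For $i\in X$, let $n(i)$ be the $n$ with $i\in Z_n\setminus Z_{n+1}$.

Take a strong limit $\mu>|\tau_F|+|X|+|L|$ of cofinality $\omega$. Linearly order $T={}^{<\omega}\mu$, order $T\times L$ lexicographically, and put $N=F(X\times(T\times L))$. For $\eta\in{}^\omega\mu$, define an embedding of $D$-orders by
$$j_\eta(i,l)=\bigl(i,(\eta|n(i),\,l)\bigr).$$
Let $q_\eta\in S(N)$ extend the image of $\operatorname{tp}(b/F(X\times L))$ under the embedding induced by $j_\eta$. By (1), more than $\mu$ many $\eta$ give the same type $q$.

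By Lemma 2.2(b), $q$ does not split over $N_0=F(X\times(R\times L))$ for some subtree $R\subseteq T$ of size at most $\kappa$. This subtree has at most $\kappa^{\aleph_0}<\mu$ branches. So there are $\eta$ and $n$ such that $q_\eta=q$ and $\eta|m\notin R$ for all $m\ge n$.

The $D$-orders $j_\eta y_n$ and $j_\eta y'_n$ agree outside $Z_n$. In a sort $i\in Z_n$, their two points lie in the convex block $\{\eta|n(i)\}\times L$, which is disjoint from $R\times L$. Hence the canonical isomorphism $F(j_\eta y_n)\cong F(j_\eta y'_n)$ extends to an automorphism fixing $N_0$. Nonsplitting and tameness give $c(y_n)=c(y'_n)$. This contradiction proves the claim.

There is no infinite sequence of pairwise disjoint sets outside $J$, since the unions of its tails would contradict the claim. Thus $\mathcal P(X)/J$ is finite, and $X$ is a finite disjoint union of sets representing its atoms. For each such set $Y$,
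$$U=\{Z\subseteq Y:Z\notin J\}$$
is an ultrafilter on $Y$. By the claim it is countably complete. It suffices to show that each such $U$ is principal.

Suppose that $U$ is not principal. Its completeness is a measurable cardinal, and hence exceeds $\mathrm{LS}(K)$. Choose $Y'\in U$ of least cardinality $\nu$, enumerate it in order type $\nu$, and regard $U$ as an ultrafilter on $\nu$. The proper initial segments $Y_\beta$ of $Y'$ belong to $J$. Put $X_\beta=(X\setminus Y')\cup Y_\beta$, so that $F_X=\bigcup_{\beta<\nu}F_{X_\beta}$.

Let $y,y'$ agree outside $Y'$. Changing $y$ to $y'$ on $Y_\beta$ does not change $c(y)$, so $c(y)$ and $c(y')$ agree on $F_{X_\beta}$. Let $a,a'$ realize these two types, and choose $f_\beta\in\operatorname{Aut}(\mathfrak C/F_{X_\beta})$ with $f_\beta(a)=a'$. Take $M\ge F_X$ containing $a,a'$, and take $M'\ge M$ containing every $f_\beta M$.

We use Łoś's theorem for AECs [Bo14, Theorem 4.3]: for ultrafilters of completeness greater than $\mathrm{LS}(K)$, ultraproducts preserve $K$ and strong embeddings, and diagonal embeddings are strong. Consequently
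$$x\mapsto[(f_\beta x)_\beta]_U\qquad\text{and}\qquad x\mapsto[(x)_\beta]_U$$
are strong embeddings of $M$ into $(M')^\nu/U$. They agree on $F_X$, because $U$ contains all final segments. The first sends $a$ to the image of $a'$ under the second. So $c(y)=c(y')$. This shows that $Y'\in J$, a contradiction. ∎

### Extending templates

In the next two lemmas, $\lambda\ge h+|D|+|\tau_F|$ and $\Lambda=h(\lambda)$.

**Lemma 5.5.** *For $X\subseteq D$ and $p\in S(F_X)$, there is $G\ge F$ with $|\tau_G|\le\lambda$ such that $G_X$ realizes $p$.*

*Proof.* Place $F(D\times\Lambda)$ in $\mathfrak C$ and realize $p$ by $a$. By Lemma 5.4 there is a finite $u\subseteq X$ such that $a$ realizes $p^y$ for every $y:X\to\Lambda$ vanishing on $u$. For each $x:u\to\Lambda$, move $u\times\{0\}$ to $x$ while fixing all the other sorts. This gives an element $a_x$ realizing $p^y$ for every $y:X\to\Lambda$ extending $x$.

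Take a Skolemized extension $A$ of $F(D\times\Lambda)$ containing all the $a_x$. Add constants for the points $(i,0)$ and a function symbol for $x\mapsto a_x$. Extract $G$ using the points of $D\times(\Lambda\setminus\{0\})$. Then $G\ge F$. Moreover, $G(D\times\{1\})$ contains $F(D\times\{0,1\})$, with the constants serving as the points $(i,0)$.

Let $b$ be the value of the new function at $u\times\{1\}$. For finite $v$ with $u\subseteq v\subseteq X$, let $y_v:X\to\{0,1\}$ be the characteristic function of $v$. The structure $G(v\times\{1\})$ contains both $b$ and $F(y_v)$. It embeds into $A$ as in Fact 5.1, so $b$ realizes $p^{y_v}$.

Apply Lemma 5.4 again, to $b$ and $F(X\times\{0,1\})$, and take $v$ to contain the resulting finite set. It follows that $b$ realizes $p^y$ for the constant function $y=1$. Since $b\in G(X\times\{1\})$, the canonical isomorphism with $G_X$ finishes the proof. ∎

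The next lemma provides a realization that survives all later extensions of the template.

**Lemma 5.6.** *Let $u\subseteq D$ be finite, let $i\in D\setminus u$, and let $\mathbf p$ be invariant over $F_u$. There are $G\ge F$ with $|\tau_G|\le\lambda$ and $b\in G_{u\cup\{i\}}$ such that $b$ realizes $\mathbf p|H_{D\setminus\{i\}}$ for every template $H\ge G$.*

*Proof.* For a copy $x$ of $u\times\{0\}$ in a $D$-order, let $\mathbf p^x$ be the corresponding type invariant over $F(x)$. For $t\in I_i$, let $I^{<t}$ be obtained from $I$ by deleting the points $\ge t$ in sort $i$.

Let $E$ be the $D$-order with $\Lambda^+$ in sort $i$ and $\Lambda$ in the other sorts. Build a continuous chain $(N_\xi)_{\xi<\Lambda^+}$ of Skolemized $\tau_F$-structures, with $N_0=F(E)$, and elements
$$b(x,\xi)\in N_{\xi+1}\quad\text{realizing }\mathbf p^x|N_\xi\qquad(x:u\to\Lambda).$$
Let $A$ be the union, expanded by a symbol for the function $b$. Here and below, unspecified values of functions are arbitrary. Put $\tau_G=\tau_F\cup\{b\}$.

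The substructures $A_\xi$ of $A$ generated by $E^{<\xi}$ form a continuous chain and have size at most $\Lambda$. Hence $A_\xi\subseteq N_\xi$ for all $\xi$ in some club $C\subseteq\Lambda^+$.

For each $x$, choose a Morley sequence $(c_\gamma(x))_{\gamma<h}$ for $\mathbf p^x$, all of whose terms realize $\mathbf p^x|A$. Take its witnessing models to have size at most $\lambda$, beginning with $F(x)$. For $\xi\in C$, choose an automorphism $g_{\gamma,x,\xi}$ fixing $A_\xi$ and sending $b(x,\xi)$ to $c_\gamma(x)$.

Let $A^+$ be a Skolemized extension of $A$ containing these witnessing models and all the images $g_{\gamma,x,\xi}A$. Add $\lambda$ function symbols that, as functions of $x$, enumerate the $c_\gamma(x)$ and their witnessing models. For each $\gamma<h$, also add a symbol $g_\gamma$ with
$$g_\gamma(x,\xi,z)=g_{\gamma,x,\xi}(z)\qquad(z\in A).$$
Extract $G^+$ from $A^+$, using $\Lambda$ points of $C$ in sort $i$. Let $G(I)$ be the $\tau_G$-substructure of $G^+(I)$ generated by $I$. Then $F\le G\le G^+$.

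Fix $I$, a copy $x\subseteq I$ of $u\times\{0\}$, and $t\in I_i$. Since $G^+(x)$ embeds into $A^+$ as in Fact 5.1, the sequence $(c_\gamma(x))_{\gamma<h}$ is a Morley sequence for $\mathbf p^x$.

For finite $w\subseteq I$ containing $x$ and $t$, the embedding $G^+(w)\to A^+$ sends $G(w)$ into $A$. It sends $G(w^{<t})$ into $A_\xi$, where $\xi$ is the image of $t$. Therefore $g_\gamma(x,t,\cdot)$ is a strong embedding $G(w)\to G^+(w)$ that fixes $G(w^{<t})$ and sends $b(x,t)$ to $c_\gamma(x)$.

Taking the directed union over $w$, we see that every $c_\gamma(x)$ has the same type as $b(x,t)$ over $G(I^{<t})$. Lemma 5.3(b) gives
$$b(x,t)\text{ realizes }\mathbf p^x|G(I^{<t}).\tag{2}$$

Now let $I$ have $h$ in sort $i$ and $\{0\}$ in every other sort, and let $x=u\times\{0\}$. By (2), $(b(x,\gamma))_{\gamma<h}$ is a Morley sequence for $\mathbf p$, witnessed by the models $G(I^{<\gamma})$. If $H\ge G$, all its terms have the same type over $H_{D\setminus\{i\}}$, because $H$ is a template. By Lemma 5.3(b), the element $b(x,0)$ is as required. ∎

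### Proof of Theorem 1.3(3)

Take $\rho\ge h^+$ as in Lemma 5.2, and put $\lambda=2^\rho$. Then $\lambda^\rho=\lambda$ and $K$ is stable in $\lambda$. Let $D$ be the ordinal product $\lambda\cdot\kappa$.

Starting with any template given by Fact 5.1, build an increasing continuous chain $(F^\zeta)_{\zeta<\rho^+}$ of templates, with vocabularies of size at most $\lambda$, such that:

(i) If $X\subseteq D$ and $|X|\le\rho$, then $F^{\zeta+1}_X$ realizes every type over $F^\zeta_X$.

(ii) If $u\subseteq D$ is finite, $i\in D\setminus u$, and $\mathbf p$ is invariant over $F^\zeta_u$, then some element of $F^{\zeta+1}_{u\cup\{i\}}$ realizes $\mathbf p|H_{D\setminus\{i\}}$ for all $H\ge F^{\zeta+1}$.

At each stage there are at most $\lambda$ requirements. Meet them one at a time using Lemmas 5.5 and 5.6, taking unions at limits. For (i), first extend the given type to the corresponding model of the current template. Let $F=\bigcup_\zeta F^\zeta$.

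*Every $F_X$ is $\rho^+$-saturated.* A submodel of size at most $\rho$ lies in some $F^\zeta_Y$ with $Y\subseteq X$ and $|Y|\le\rho$. Apply (i).

*For $\alpha<D$, the model $F_{\alpha+1}$ realizes every $p\in S(F_\alpha)$.* By Lemma 5.2, $p$ extends to a global type $\mathbf p$ invariant over a $\kappa$-submodel of $F_\alpha$. This submodel lies in $F_Y$ for some $Y\subseteq\alpha$ of size at most $\kappa$. By saturation, $F_Y$ contains a Morley sequence for $\mathbf p$ of length $h^+$.

Since $Y$ has at most $\kappa$ finite subsets, a subsequence of length $h$ lies in $F_u$ for one finite $u\subseteq Y$. It then lies in $F_u^\zeta$ for some $\zeta<\rho^+$. By Lemma 5.3(c), $\mathbf p$ is invariant over $F_u^\zeta$. Apply (ii) with $i=\alpha$ and $H=F$.

Now let $\delta\le\kappa$ be regular. By Fact 2.1(a),
$$\bigl(F_{\lambda\cdot(1+j)}\bigr)_{j<\delta}$$
is a universal chain of $\lambda$-models. Its union $F_{\lambda\cdot\delta}$ is $\kappa^+$-saturated. By Fact 2.1(b), every universal chain $(M_j)_{j<\delta}$ of $\lambda$-models has a $\kappa^+$-saturated union.

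Suppose that a type $p$ over such a union splits over every $M_j$. Choose a witness for each $j$. Together they have size at most $\kappa$, so the restriction of $p$ to them is realized by an element $a$ of some $M_j$. If $f,P$ is the chosen witness for this $j$, then $f$ fixes $a$, and
$$f(p|P)=\operatorname{tp}(a/fP)=p|fP,$$
a contradiction. Thus $\delta$ is good at $\lambda$.

Regular cardinals in $(\kappa,\lambda]$ are good at $\lambda$ by Lemma 2.2(b). Lemma 4.1, with $\lambda$ in place of $\kappa$, now shows by induction that $K$ is stable in every cardinal at least $\lambda$. ∎
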